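\documentclass[onecolumn,showpacs,amsmath,amssymb]{revtex4}
\begin{document}
\title{Renewal aging and response to perturbations of finite strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the long-time response of a two-state renewal process, with waiting time index $1<\mu<2$, to a stimulus that modulates its time scale, without assuming that the stimulus is weak. For a periodic stimulus of zero mean the response is the decaying event rate times a periodic profile, which we determine at every strength and frequency. For a stationary dichotomous renewal noise with sojourn times $\tau_P$ we prove a sharp alternative. At any fixed strength, the ratio of the true response to the linear prediction tends to one if and only if $\mu\le 3/2$ or $\langle\tau_P^{1/(\mu-1)}\rangle=\infty$. Under this condition aging makes linear response theory asymptotically exact. Otherwise the nonlinear part of the response decays no faster than the linear part. The proofs rest on a nonperturbative estimate of the event rate of the driven process.
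\end{abstract}
\pacs{05.40.Fb, 02.50.-r}
\maketitle

\section{Introduction}\label{intro}

A system whose waiting times have no finite mean never settles into a steady state, and its response to a stimulus depends on its age. The standard example is a two-state renewal process with waiting time density and survival probability
\begin{equation}\label{psi}
\psi(\tau)=(\mu-1)\frac{T^{\mu-1}}{(\tau+T)^{\mu}},\qquad
\Psi(\tau)=\left(\frac{T}{\tau+T}\right)^{\mu-1},\qquad 1<\mu<2 .
\end{equation}
At each event a fair coin selects the state $+$ or $-$. If the system is prepared with an event at time $0$, the rate $P(t)$ of later events decays as $t^{\mu-2}$.

Allegrini, Ascolani, Bologna and Grigolini \cite{source}, building on Ref.~\cite{barbi}, studied a dynamic model in which a stimulus $\epsilon F(t)$ speeds up one state and slows down the other. Let $\Pi(t)$ be the difference between the probabilities of the two states. To first order in $\epsilon$ it equals
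\begin{equation}\label{lrt}
\Pi_L(t)=-\epsilon\int_0^t\psi(t,t')F(t')\,dt',\qquad
\psi(t,t')=\psi(t)+\int_0^{t'}P(s)\psi(t-s)\,ds .
\end{equation}
For $F=\cos\omega t$ their main result is
\begin{equation}\label{old}
\Pi_L(t)\approx\frac{\epsilon}{\Gamma(\mu-1)}\,\frac{\cos(\omega t+\pi\mu/2)}{(\omega t)^{2-\mu}} .
\end{equation}
They left open the problem of going beyond weak perturbations.

Equation (\ref{lrt}) was later derived from a first-order expansion over trajectories \cite{aquino}, interpreted as a fluctuation-dissipation theorem \cite{aquino,fdt}, and compared with experiments on liquid crystals \cite{silvestri}. The decay of the response, which also occurs when the stimulus biases the coin, became known as the death of linear response \cite{sokolov,goychuk}. Attention then moved to random stimuli. A renewal stimulus with infinite mean sojourn time remains correlated with the system, while one with finite mean does not \cite{management}. For the dynamic model all these results are of first order in $\epsilon$. Goychuk and H\"anggi \cite{gh} formulated driven renewal equations that hold at any strength. To our knowledge, their long-time solution has not been found for $\mu<2$ and a time-dependent stimulus of finite strength.

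Here we solve this problem for periodic stimuli of zero mean and for stationary dichotomous renewal noise. In the second case we obtain a necessary and sufficient condition for Eq.~(\ref{lrt}) to become exact at long times. The condition does not involve $\epsilon$, and the sojourn times of the noise may have any distribution with finite mean.

The main tool is a strong renewal theorem for the driven process. Without driving, such theorems go back to Ref.~\cite{srt}. Their operator versions \cite{operator}, and the renewal theorems in a periodic environment of Ref.~\cite{cormier}, are the closest relatives of our periodic result. Our argument needs neither periodicity nor stationarity.

Section \ref{model} gives the exact equations. Section \ref{rate} compares the driven and unperturbed event rates, and Section \ref{error} converts this comparison into a bound on $\Pi-\Pi_L$. The main results are stated in Section \ref{asym} and discussed in Section \ref{final}. Appendixes A and B complete the proofs for periodic and random stimuli, respectively.

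\section{Dynamic model}\label{model}

In the model of Ref.~\cite{source} a coordinate $\xi\in(0,1]$ obeys $\dot\xi=\alpha_0[1\pm\epsilon F(t)]\xi^{\mu/(\mu-1)}$ in the state $\pm$, with $\alpha_0=(\mu-1)/T$. When $\xi$ reaches $1$ an event occurs: $\xi$ is reinjected uniformly and the coin is tossed. A sojourn in the state $\pm$ that begins at $t'$ therefore survives until $t$ with probability
\begin{equation}
\Psi\Big(t-t'\pm\epsilon\int_{t'}^tF\Big).
\end{equation}
We take $F$ measurable with $|F|\le1$, and we fix any $0<\epsilon<1$, so that both speeds remain positive. We set $T=1$ and $\beta=\mu-1$. A hat denotes the Laplace transform.

Since $\psi$ is completely monotone, $1-\hat\psi$ is a complete Bernstein function, and its reciprocal $1+\hat P$ is a Stieltjes function (Theorem 7.3 of Ref.~\cite{ssv}). Hence $P$ is completely monotone, and in particular decreasing and convex. From $1-\hat\psi(u)\sim\Gamma(1-\beta)u^\beta$, the Tauberian theorem for monotone densities \cite{feller} and convexity, we obtain
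\begin{equation}\label{P}
P(t)\sim\frac{\sin\pi\beta}{\pi}\,t^{\beta-1},\qquad
P(t)\asymp(1+t)^{\beta-1},\qquad |P'(t)|\le C(1+t)^{\beta-2}.
\end{equation}
The symbol $\asymp$ means that the ratio lies between two positive constants.

It is convenient to count time backward from the observation. The system is then prepared at lag $t$, and $f(x)$ denotes the stimulus at lag $x$. Negative lags follow the observation. Put
\begin{equation}
\Phi(x)=\int_0^xf,\qquad A_\pm(x)=x\pm\epsilon\Phi(x).
\end{equation}
After an event at lag $x$, the probability of no further event down to the lag $y<x$, and the density of the next event, are
\begin{equation}\label{Sk}
S(x,y)=\frac12\sum_\pm\Psi\big(A_\pm(x)-A_\pm(y)\big),\qquad
k(x,y)=\partial_yS=\frac12\sum_\pm A_\pm'(y)\,\psi\big(A_\pm(x)-A_\pm(y)\big).
\end{equation}
Let $R_t(dx)$ be the mean number of events in $dx$. It consists of a unit mass at $x=t$ and of the density
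\begin{equation}\label{density}
r_t(y)=\int_{(y,t]}k(x,y)\,R_t(dx).
\end{equation}
Without the stimulus it reduces to $R^0_t=\delta_t+P(t-x)\,dx$ on $x\le t$.

Conditioning on the last event, as in Ref.~\cite{gh}, shows that the probability of the state $\pm$ at lag $y$ is
\begin{equation}\label{state}
\frac12\int_{[y,t]}\Psi\big(A_\pm(x)-A_\pm(y)\big)R_t(dx).
\end{equation}
The sum of these two probabilities, and their difference at $y=0$, give
\begin{gather}
\int_{[y,t]}S(x,y)\,R_t(dx)=1\qquad(y\le t),\label{norm}\\
\Pi(t)=\int_{[0,t]}D\,dR_t,\qquad D(x)=\tfrac12\big[\Psi(A_+(x))-\Psi(A_-(x))\big].\label{exact}
\end{gather}
In the same notation Eq.~(\ref{lrt}) reads
\begin{equation}\label{linear}
\Pi_L(t)=-\epsilon\int_{[0,t]}\psi\,\Phi\,dR^0_t=-\epsilon\int_0^t\chi_t(y)f(y)\,dy,\qquad
\chi_t(y)=\int_{[y,t]}\psi\,dR_t^0 .
\end{equation}
Linear response theory thus makes two approximations. It linearizes $D$, and it replaces $R_t$ by $R_t^0$. The second is the harder one to control, because $R_t$ depends on the whole history of the stimulus.

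\section{Event rate at finite strength}\label{rate}

In this section and the next, $t\ge1$, and $C$ denotes constants that depend only on $\mu$ and $\epsilon$. Throughout the paper the letters $\ell,L,N$ run over $1,2,4,8,\dots$. The response depends only on the values of $f$ in $[0,t]$, so we set $f=0$ elsewhere. Define
\begin{equation}\label{theta}
w(L)=1+\max_{0\le x\le L}|\Phi(x)|,\qquad
\theta(L)=\left(\frac{w(L)}{L}\right)^{1-\beta},\qquad
\Theta(\ell)=\sum_{L\ge\ell}\theta(L).
\end{equation}
Note that $w(L)/L\le2\theta(L)\le4$.

\medskip\noindent\textbf{Lemma 1.} \emph{For every Lipschitz function $\varphi$ supported in $[-\ell,\ell]$,}
\begin{align}
R_t([-\ell,\ell])&\le C\,\ell\,P(t)\,e^{C\Theta(\ell)},\label{mass}\\
\Big|\int\varphi\,d(R_t-R^0_t)\Big|&\le C\,\ell^2\,\|\varphi'\|_\infty\,P(t)\,\Theta(\ell)\,e^{C\Theta(\ell)}.\label{test}
\end{align}

\noindent\emph{Proof.} We may assume $|\varphi'|\le1/\ell$, so that $|\varphi|\le1$. Let $\bar v=\varphi+P*\varphi$ and $v=\bar v'$. Both vanish for $y<-\ell$, and for $y\ge-\ell$ Eq.~(\ref{P}) gives
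\begin{equation}\label{vbounds}
|\bar v(y)|\le C\ell\,(2\ell+y)^{\beta-1},\qquad |v(y)|\le C\ell\,(2\ell+y)^{\beta-2}.
\end{equation}
For the second bound, use $v=\varphi'+P*\varphi'$ when $y\le2\ell$ and $v=P'*\varphi$ when $y>2\ell$. The identity $\Psi+\Psi*P=1$ implies $\Psi*v=\varphi$.

Put $E(x,y)=S(x,y)-\Psi(x-y)$. We subtract from Eq.~(\ref{norm}) its unperturbed version, multiply by $v(y)$ and integrate over $y\le t$. The result is
\begin{equation}\label{dual}
\int\varphi\,d(R_t-R_t^0)=-\int H\,dR_t,\qquad H(x)=\int_{-\infty}^xE(x,y)\,v(y)\,dy .
\end{equation}
For $y<x\le L$, the argument $A_\pm(x)-A_\pm(y)$ is at least $(1-\epsilon)(x-y)$ and differs from $x-y$ by at most $2w(L)$. Since $A_+'+A_-'=2$, the mean value theorem yields
\begin{equation}\label{Ebounds}
|E|\le C\min\{(x-y)^{-\beta},\,w(L)(x-y)^{-1-\beta}\},\qquad
|\partial_yE|\le C\,w(L)(x-y)^{-2-\beta}.
\end{equation}
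In particular $\int_{-\infty}^x|E|\,dy\le Cw(L)^{1-\beta}$. Thus $|H(x)|\le C\theta(4\ell)$ for $x\le4\ell$, and $H=0$ for $x<-\ell$.

Now let $L/2<x\le L$ with $L\ge8\ell$. The range $y>x/2$ contributes at most $C\ell L^{\beta-2}w(L)^{1-\beta}$ to $|H(x)|$. In the range $y<x/2$ we integrate by parts. By Eqs.~(\ref{vbounds}) and (\ref{Ebounds}), the boundary term and the integral of $\bar v\,\partial_yE$ are both at most $C\ell\,w(L)/L^2$. Hence $|H(x)|\le C\ell\,\theta(L)/L$. With $m(L)=R_t([-L,L])/[LP(t)]$ we conclude that
\begin{equation}\label{recursion}
\Big|\int\varphi\,d(R_t-R^0_t)\Big|\le C\ell P(t)\sum_{L\ge4\ell}\theta(L)\,m(L).
\end{equation}
The series converges, because Eq.~(\ref{norm}) at $y=-L$ gives $m(L)\le C$ for $L\ge t$.

By Eq.~(\ref{P}), $R^0_t([-L,L])\le CLP(t)$ for all $L$. Applying Eq.~(\ref{recursion}) to the tent function on $[-2\ell,2\ell]$ therefore gives
\[
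m(\ell)\le CM(2\ell),\qquad M(\ell)\equiv1+\sum_{L\ge\ell}\theta(L)m(L).
\]
It follows that $M(\ell)\le[1+C\theta(\ell)]M(2\ell)$, and hence $M(\ell)\le e^{C\Theta(\ell)}$. This proves Eq.~(\ref{mass}). Inserting it into Eq.~(\ref{recursion}) proves Eq.~(\ref{test}). $\square$

\medskip
Each scale in Eq.~(\ref{recursion}) is controlled by strictly larger scales. This is why $\epsilon$ need not be small.

We next keep a stimulus $f$ fixed on $[0,\infty)$ and move the preparation into the remote past. Appendix A deduces the following from Lemma 1.

\medskip\noindent\textbf{Strong renewal theorem.} \emph{Suppose that the untruncated stimulus satisfies}
\begin{equation}\label{dini}
\sum_L\big(w(L)/L\big)^{1-\beta}<\infty .
\end{equation}
\emph{Then $r_t(y)/P(t)$ converges as $t\to\infty$, uniformly on bounded sets of lags $y\ge0$. The limit $\rho$ satisfies}
\begin{equation}\label{rho}
\rho(y)=\int_y^\infty k(x,y)\rho(x)\,dx,\qquad \int_0^x\rho\sim x\quad(x\to\infty).
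\end{equation}
\emph{Moreover, $P(t)^{-1}\int_{[0,t]}h\,dR_t\to\int_0^\infty h\rho\,dx$ whenever $|h(x)|\le{\rm const}\,(1+x)^{-1-\beta}$.}

\medskip
Condition (\ref{dini}) holds if $\Phi(x)=O(x^\gamma)$ for some $\gamma<1$. It is unaffected by a shift of the observation time, so $\rho$ extends to negative lags for any continuation of the stimulus.

\section{Error of the linear approximation}\label{error}

Divide $[0,\ell]$ into $N$ equal cells $J$, and let ${\rm osc}_J\Phi=\max_J\Phi-\min_J\Phi$. We measure the size of the integrated stimulus by
\begin{equation}\label{Z}
O_N(\ell)=\Big[\sum_J({\rm osc}_J\Phi)^2\Big]^{1/2},\qquad
\Omega(\ell)=1+\sum_{N\le\ell}N^{-\beta/4}O_N(\ell),\qquad
Z_t=\sup_\ell\frac{\Omega(\ell)}{\ell^{\beta}} .
\end{equation}
These quantities depend on $t$ through the truncation of $f$, and they are nondecreasing in $t$. Each oscillation is at most $2w(\ell)$ and their sum is at most $\ell$. Therefore
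\begin{equation}\label{Omega}
w(\ell)\le\Omega(\ell)\le C\sqrt{\ell\,w(\ell)} .
\end{equation}
Let $\lambda_\ell$ be a partition of unity on $[0,\infty)$ with $|\lambda_\ell'|\le4/\ell$, where $\lambda_1$ is supported in $[0,1]$ and $\lambda_\ell$ in $[\ell/4,\ell]$ for $\ell\ge2$. Inserting it into Eqs.~(\ref{exact}) and (\ref{linear}) gives
\[
\Pi-\Pi_L=\sum_\ell e_\ell,\qquad
e_\ell=\int\lambda_\ell\,(D+\epsilon\psi\Phi)\,dR_t-\epsilon\int\lambda_\ell\,\psi\,\Phi\,d(R_t-R_t^0).
\]

\medskip\noindent\textbf{Lemma 2.} \emph{For every stimulus,}
\begin{equation}\label{scale}
|e_\ell|\le C\,P(t)\,\ell^{-\beta}\,\Omega(\ell)\,\Theta(\ell)^{\beta/8}e^{C\Theta(\ell)} .
\end{equation}
\emph{If the untruncated stimulus satisfies $\Phi(x)=o(x)$, then for each $\eta>0$ there is a constant $C_{\eta,f}$, independent of $t$, such that}
\begin{equation}\label{total}
|\Pi(t)-\Pi_L(t)|\le P(t)\big[\eta Z_t+C_{\eta,f}Z_t^{1/2}\big].
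\end{equation}

\noindent\emph{Proof.} We omit the arguments $t$ and $\ell$. Taylor's formula gives $|D+\epsilon\psi\Phi|\le C|\Phi|^3(1+x)^{-3-\beta}$. By Eq.~(\ref{mass}), the first term of $e_\ell$ is at most $CP\ell^{-\beta}w\,\Theta e^{C\Theta}$.

For the second term, take $N\le\ell$ and let $\tilde\Phi$ interpolate $\Phi$ linearly between the ends of the $N$ cells. The derivative of $\lambda_\ell\psi\tilde\Phi$ is at most $CNw\,\ell^{-2-\beta}$. By Eq.~(\ref{test}), $\tilde\Phi$ contributes at most $CP\ell^{-\beta}wN\Theta e^{C\Theta}$.

It remains to treat $\Phi-\tilde\Phi$, which is bounded by ${\rm osc}_J\Phi$ on $J$. Majorize the indicator of $J$ by a trapezoid of slope $N/\ell$. Its integral against $R^0_t$ is at most $C\ell P/N$ if $\ell\le t/4$, and at most $C(\ell/N)^\beta$ otherwise. Both bounds are below $C\ell PN^{-\beta}$. Lemma 1 then gives
\[
\max_J\,(R_t+R_t^0)(J)\le C\ell P\,(N^{-\beta}+N\Theta)e^{C\Theta},\qquad
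\sum_J(R_t+R^0_t)(J)\le C\ell Pe^{C\Theta}.
\]
Applying the Cauchy--Schwarz inequality to $\sum_J(R_t+R_t^0)(J)\,{\rm osc}_J\Phi$ and collecting terms, we find
\[
|e_\ell|\le CP\ell^{-\beta}e^{C\Theta}\big[wN\Theta+O_N\,(N^{-\beta}+N\Theta)^{1/2}\big].
\]
Choose the largest $N\le\max(1,\Theta^{-1/2})$. This choice obeys $N\le\ell$, because $\Theta\ge\ell^{\beta-1}$. Since $O_N\le N^{\beta/4}\Omega$, Eq.~(\ref{scale}) follows.

To sum over scales, fix a small $\delta>0$. By Eq.~(\ref{Omega}) there is an $\ell_0$, independent of $t$, with $\Omega(\ell)\le\delta\ell$ for $\ell\ge\ell_0$. We also have $\Omega(\ell)\le Z_t\ell^\beta$. The two bounds cross at $x_*=(Z_t/\delta)^{1/(1-\beta)}$. Writing $\delta_1=\delta^{1-\beta}$, we obtain for $\ell\ge\ell_0$
\begin{align*}
\ell\ge x_*:&\quad \ell^{-\beta}\Omega\le Z_t, & \Theta&\le C\delta_1(x_*/\ell)^{(1-\beta)^2},\\
\ell<x_*:&\quad \ell^{-\beta}\Omega\le Z_t(\ell/x_*)^{1-\beta}, & \Theta&\le C\delta_1[1+\ln(x_*/\ell)].
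\end{align*}
For small $\delta$ the bounds (\ref{scale}) decrease geometrically on both sides of $x_*$, and their sum is at most $CPZ_t\delta_1^{\beta/8}$. The finitely many scales $\ell<\ell_0$ contribute at most $Px_*^{C\delta_1}$ times a constant depending on $\ell_0$. For small $\delta$ we have $x_*^{C\delta_1}\le(Z_t/\delta)^{1/2}$. This proves Eq.~(\ref{total}). $\square$

\section{Asymptotic behavior}\label{asym}

We state the results in ordinary time, with the preparation at time $0$.

\medskip\noindent\textbf{Theorem 1 (periodic stimulus).} \emph{Let $F$ be periodic with zero mean, and put $\Delta=\int_{t-\tau}^tF$. For every $0<\epsilon<1$,}
\begin{equation}\label{periodic}
\Pi(t)=P(t)\,[G(t)+o(1)],\qquad
G(t)=\frac12\int_0^\infty\varrho(t-\tau)\big[\Psi(\tau+\epsilon\Delta)-\Psi(\tau-\epsilon\Delta)\big]d\tau .
\end{equation}
\emph{Here $\varrho$ is the unique solution, with the period of $F$ and with mean one, of}
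\begin{equation}\label{circle}
\varrho(t)=\frac12\sum_\pm[1\pm\epsilon F(t)]\int_0^\infty\varrho(t-\tau)\,\psi(\tau\pm\epsilon\Delta)\,d\tau .
\end{equation}

The envelope $t^{\mu-2}$ is therefore the same at all strengths, and the whole nonlinearity lies in the profile $G$. For $F=\cos\omega t$, with $p_n=\hat\psi(in\omega)$,
\begin{equation}\label{first}
G(t)=-\epsilon\,{\rm Re}\Big[\frac{1-p_1}{i\omega}\,e^{i\omega t}\Big]+O(\epsilon^3).
\end{equation}
For $\omega T\ll1$ we have $1-p_1\sim\Gamma(2-\mu)(i\omega T)^{\mu-1}$, and Eq.~(\ref{old}) is recovered. Reference \cite{source} asserts Eq.~(\ref{old}) without this restriction, but the restriction is needed. For $\omega T\gg1$ we have $p_1\to0$, and the linear response approaches $-\epsilon P(t)\sin(\omega t)/\omega$. This differs from Eq.~(\ref{old}) in both amplitude and phase.

The third harmonic of $G$ is
\begin{equation}\label{third}
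\frac{\epsilon^3}{8}\,{\rm Re}\Big\{\frac{e^{3i\omega t}}{i\omega}\Big[p_1-4p_2+3p_3+\frac{4(p_1-p_2)(p_2-p_3)}{1-p_2}\Big]\Big\}+O(\epsilon^5).
\end{equation}
For example, at $\mu=3/2$ and $\omega T\to0$ the square bracket is asymptotic to $(3+\sqrt3-2\sqrt6)\sqrt{\pi i\omega T}\neq0$. The distortion then decays at the same rate as the fundamental.

A random stimulus can behave quite differently. Divide the time axis by a stationary renewal process whose intervals have length $\tau_P>0$, with $\langle\tau_P\rangle<\infty$. On each interval set $F=\pm1$ by an independent fair coin. This is the ergodic stimulus of Ref.~\cite{management}, with an arbitrary sojourn distribution, and it includes Markov telegraph noise. The quantities $\Pi(t)$ and $\Pi_L(t)$ refer to a single realization of $F$, so they are random.

\medskip\noindent\textbf{Theorem 2 (random stimulus).} \emph{Fix $0<\epsilon<1$. Then $\Pi(t)/\Pi_L(t)\to1$ in probability if and only if}
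\begin{equation}\label{criterion}
\mu\le\frac32\qquad\text{or}\qquad\big\langle\tau_P^{\,1/(\mu-1)}\big\rangle=\infty .
\end{equation}
(a) \emph{If Eq.~(\ref{criterion}) holds, $\Pi(t)$ has the same distribution as}
\begin{equation}\label{iid}
-[1+o(1)]\,\frac{\epsilon\sin\pi\beta}{\pi t}\sum_{j=1}^{n}\tau_jW_j,\qquad
W_j=\sigma_j\Big(\frac1{U_j}-1\Big)^{\beta},\qquad n\sim\frac{t}{\langle\tau_P\rangle}.
\end{equation}
\emph{The $\tau_j$ are copies of $\tau_P$, the $\sigma_j$ are fair signs, the $U_j$ are uniform on $(0,1)$, and all are independent. The term $o(1)$ vanishes in probability.}

\smallskip\noindent
(b) \emph{If Eq.~(\ref{criterion}) fails, the pair $(\Pi,\Pi_L)/P(t)$ converges in distribution to a pair of finite random variables $(G,G_L)$, and $G\ne G_L$ with positive probability.}

\medskip
In case (a) the classical limit theorems for independent summands \cite{feller} give the law of the response at any strength. Suppose first that $\langle\tau_P^2\rangle<\infty$. For $\beta<1/2$ one has $\langle W^2\rangle=2\pi\beta/\sin2\pi\beta$. For $\beta=1/2$ the second moment of $\tau_PW$, truncated at $z$, grows as $2\langle\tau_P^2\rangle\ln z$. Hence
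\begin{align}
\sqrt t\;\Pi(t)&\Rightarrow{\cal N}\Big(0,\ \epsilon^2\,\frac{\beta\tan\pi\beta}{\pi}\,\frac{\langle\tau_P^2\rangle}{\langle\tau_P\rangle}\Big), & \mu&<3/2,\\
\sqrt{t/\ln t}\;\Pi(t)&\Rightarrow{\cal N}\Big(0,\ \frac{\epsilon^2}{\pi^2}\,\frac{\langle\tau_P^2\rangle}{\langle\tau_P\rangle}\Big), & \mu&=3/2,
\end{align}
where the second argument of the Gaussian law ${\cal N}$ is its variance.

Suppose next that $\tau_P$ has a density of the form (\ref{psi}) with index $\mu_P>2$. The criterion becomes
\begin{equation}\label{phase}
(\mu-1)\min(\mu_P-1,\,2)\le1 .
\end{equation}
If $\mu_P<3$ and the inequality is strict, $W$ has a finite moment of order greater than $\mu_P-1$. By Breiman's lemma \cite{breiman}, the tail of $|\tau_PW|$ is then asymptotically proportional to that of $\tau_P$. Thus $\epsilon^{-1}t^{(\mu_P-2)/(\mu_P-1)}\,\Pi(t)$ converges to a symmetric stable law of index $\mu_P-1$ that does not depend on $\epsilon$.

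\section{Concluding remarks}\label{final}

The criterion has a simple interpretation. The last event lies at a lag of order $x$ with probability of order $(x/t)^{2-\mu}$. Such a sojourn feels only the averaged stimulus $\epsilon\Phi(x)/x$, so its contribution to the response scales as $P(t)\Phi(x)/x^{\mu-1}$. If $\Phi$ grows faster than $x^{\mu-1}$, long sojourns dominate, and for them the averaged stimulus is weak whatever the value of $\epsilon$. If $\Phi$ grows more slowly, recent events dominate, and they feel the stimulus at full strength. Theorem 2 makes this picture exact and also decides the borderline cases.

In Ref.~\cite{management} the conditions $\mu<2$ and $2<\mu_P<3$ define a single region, in which the correlation between stimulus and response vanishes. Equation (\ref{phase}) divides this region in two. On one side, the response of an old system is proportional to $\epsilon$ over the whole range $0<\epsilon<1$, and its leading term (\ref{iid}) does not depend on $T$. On the other side, no amount of aging removes the nonlinearity.

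We have not treated stimuli with infinite mean sojourn time, nor perturbations of $\mu$ itself. We also do not claim that condition (\ref{dini}) is necessary for the strong renewal theorem.

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{APPENDIX A}

This appendix proves the strong renewal theorem and Theorem 1. Constants may now depend on the stimulus and on the test function.

\subsection*{1. Convergence of the event rate}

Set $f=0$ at negative lags. Under condition (\ref{dini}), $\Theta(\ell)$ is bounded and tends to zero as $\ell\to\infty$, uniformly in $t$. In particular,
\begin{equation}\label{linearmass}
R_t([-L,L])\le CLP(t).
\end{equation}
Let $h\ge0$ be continuous and supported in $[-a,a]$, and put $q(x)=\int h\,dR_x$. We first show that $q(t)/P(t)$ converges.

By Eqs.~(\ref{norm}) and (\ref{linearmass}), $q(x)\le C(1+|x|)^{\beta-1}$, and $q=0$ for $x<-a$. Write $Kq(x)=\int_{-\infty}^xk(x,y)q(y)\,dy$. Conditioning on the first event after the preparation gives $q=h+Kq$.

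For $\ell\ge a$, let $\zeta$ equal $1$ on $(-\infty,\ell]$, equal $0$ on $[2\ell,\infty)$, and be linear in between. Then
\[
\zeta q-K(\zeta q)=h-h_\ell,\qquad
h_\ell(x)=\int_{-\infty}^xk(x,y)\,[\zeta(y)-\zeta(x)]\,q(y)\,dy .
\]
By Eq.~(\ref{density}), the left-hand side integrates against $R_t$ to $\zeta(t)q(t)$. Hence
\begin{equation}\label{transfer}
q(t)=\int h_\ell\,dR_t\qquad(t\ge2\ell).
\end{equation}
This replaces $h$ by a function spread over the scale $\ell$, where Lemma 1 is accurate.

The function $h_\ell$ vanishes for $x\le\ell$. The kernel $k(x,y)[\zeta(y)-\zeta(x)]$ is bounded by $C\ell^{-1}(x-y)^{-\beta}$, and its $x$ derivative by $C\ell^{-1}(x-y)^{-1-\beta}$. For $x\ge4\ell$ it is bounded by $Cx^{-1-\beta}$ and vanishes unless $y<2\ell$. The bound on $q$ then gives, for $x\ge\ell$ and $0<d\le\ell/4$,
\begin{equation}
0\le\ell\,h_\ell(x)\le C(x/\ell)^{-1-\beta},\qquad
\ell\,|h_\ell(x+d)-h_\ell(x)|\le C(d/\ell)^{1-\beta}.
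\end{equation}
For the second inequality, use the bound on the kernel when $y>x-d$ and the bound on its derivative when $y<x-d$.

The rescaled functions $s\mapsto\ell h_\ell(\ell s)$ are thus equicontinuous and have a common integrable majorant. By Eq.~(\ref{linearmass}), cutting them off at a large value $s_0$ changes $P(t)^{-1}\int h_\ell\,dR_t$ by $O(s_0^{-\beta})$. What remains can be approximated uniformly, to any given accuracy, by functions whose Lipschitz constant does not depend on $\ell$. We apply Eq.~(\ref{test}) to these approximations and Eq.~(\ref{linearmass}) to the error. Since $R^0_t/P(t)$ tends locally to Lebesgue measure, we obtain
\[
\lim_{\ell\to\infty}\ \limsup_{t\to\infty}\Big|\frac{q(t)}{P(t)}-\int h_\ell\,dx\Big|=0 .
\]
The upper and lower limits of $q(t)/P(t)$ therefore coincide. Thus $R_t/P(t)$ converges vaguely to a measure $\rho$.

Since $k(x,y)\le C(1+x-y)^{-1-\beta}$, Eqs.~(\ref{density}) and (\ref{linearmass}) show that $r_t/P(t)$ is locally bounded, uniformly in $t$. So $\rho$ has a density, and the distribution functions converge locally uniformly. The functions $x\mapsto k(x,y)$ are decreasing on $x>y$ and uniformly bounded. Integration by parts in Eq.~(\ref{density}), with the tail controlled by Eq.~(\ref{linearmass}), now gives the locally uniform convergence of $r_t/P(t)$ and the first relation in Eq.~(\ref{rho}).

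The second relation follows by letting $t\to\infty$ in Eq.~(\ref{test}), for trapezoids above and below the indicator of $[0,x]$. The last assertion of the theorem follows from local convergence and Eq.~(\ref{linearmass}).

\subsection*{2. Periodic stimulus}

If $F$ is periodic with zero mean, $w$ is bounded, uniformly in the observation time. Shifting the preparation by one period shifts $R_t$ by one period and changes $P(t)$ by a factor that tends to one. Hence $\rho$ is periodic. Written in ordinary time, it is a function $\varrho$ of mean one that solves Eq.~(\ref{circle}), and the driven event rate is $P(t)[\varrho(t)+o(1)]$.

Wrapped on the circle, the kernel $k$ is a Markov transition density bounded above and below by positive constants. By Doeblin's contraction argument its invariant density is unique. Finally, $|D(x)|\le C(1+x)^{-1-\beta}$, so by Eq.~(\ref{linearmass}) the lags $x>a$ contribute $O(a^{-\beta})$ to $\Pi/P$, uniformly in time. Letting first $t\to\infty$ and then $a\to\infty$ proves Eq.~(\ref{periodic}).

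The wrapped kernel is smooth and even in $\epsilon$, and by the same contraction so is $\varrho$. Write $\varrho=1+\epsilon^2\varrho_2+O(\epsilon^4)$. Expanding Eqs.~(\ref{circle}) and (\ref{periodic}) gives
\begin{gather*}
\varrho_2-\psi*\varrho_2=-\frac12\frac{d}{dt}\int_0^\infty\Psi''(\tau)\Delta^2d\tau,\\
G=-\epsilon\int_0^\infty\psi\Delta\,d\tau+\epsilon^3\int_0^\infty\Big[\frac{\Psi'''\Delta^3}{6}-\psi\,\Delta\,\varrho_2(t-\tau)\Big]d\tau+O(\epsilon^5).
\end{gather*}
For the harmonic stimulus, $\Delta={\rm Re}[e^{i\omega t}(1-e^{-i\omega\tau})/(i\omega)]$. Integration by parts yields
\[
\int_0^\infty\Psi''(1-e^{-i\omega\tau})^2d\tau=2i\omega(p_1-p_2),\qquad
\int_0^\infty\Psi'''(1-e^{-i\omega\tau})^3d\tau=3(i\omega)^2(p_1-4p_2+3p_3).
\]
Thus $\varrho_2=-{\rm Re}[e^{2i\omega t}(p_1-p_2)/(1-p_2)]$, and Eqs.~(\ref{first}) and (\ref{third}) follow.

\renewcommand{\theequation}{B-\arabic{equation}}
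\setcounter{equation}{0}
\section*{APPENDIX B}

This appendix proves Theorem 2. The symbols $O_p$ and $o_p$ denote orders in probability.

\subsection*{1. Size of the stimulus}

By stationarity we may fix the observation time and let the preparation recede. Let $x_0<x_1<\cdots$ be the positive lags of the renewals of the stimulus, and put $x_{-1}=0$. On $I_j=(x_{j-1},x_j)$ we have $f=\sigma_j$. The lengths $\tau_j=|I_j|$ with $j\ge1$ are independent copies of $\tau_P$. Almost surely $x_j\sim j\langle\tau_P\rangle$ and $\Phi(x)=o(x)$.

Choose integers $n=n(t)\sim t/\langle\tau_P\rangle$ such that ${\rm Prob}(x_n\ge t)\to1$, and define
\begin{equation}
V_n^2=1+\sum_{j=1}^nj^{-2\beta}\tau_j^2 .
\end{equation}
By Kolmogorov's three-series theorem, $V_\infty$ is almost surely infinite if $\sum_j\langle\min(j^{-2\beta}\tau_P^2,1)\rangle$ diverges, and almost surely finite otherwise. This series always diverges for $\beta\le1/2$. For $\beta>1/2$ and $\tau\ge1$ one has $\sum_j\min(j^{-2\beta}\tau^2,1)\asymp\tau^{1/\beta}$. Thus \emph{$V_\infty=\infty$ exactly when Eq.~(\ref{criterion}) holds.}

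Let $\langle\cdot\rangle_\sigma$ denote the average over the signs alone. Doob's maximal inequality, applied in each cell, gives
\[
\langle O_N(\ell)^2\rangle_\sigma\le16\sum_j\big|I_j\cap[0,\min(\ell,t)]\big|^2 .
\]
We bound $Z_t^2$ by $\sum_\ell\ell^{-2\beta}\Omega(\ell)^2$ and use Minkowski's inequality for the sum over $N$. The result is
\begin{equation}\label{Zbound}
\langle Z_t^2\rangle_\sigma\le C+C\sum_{j:\,x_{j-1}<t}\tau_j^2(1+x_{j-1})^{-2\beta}.
\end{equation}
Hence $Z_t=O_p(V_n)$. If $V_\infty<\infty$, then $\sup_tZ_t<\infty$ almost surely.

We shall also use the estimate
\begin{equation}\label{chi}
\chi_t(y)=P(t)\Psi(y)\big[(1-y/t)^\beta+o(1)\big],\qquad\text{uniformly in }0\le y\le t .
\end{equation}
For $y\ge\delta t$ it follows from Eq.~(\ref{P}), dominated convergence and the identity
\[
\int_y^t\beta x^{-1-\beta}(1-x/t)^{\beta-1}dx=y^{-\beta}(1-y/t)^\beta .
\]
For $y<\delta t$, split the integral defining $\chi_t$ at $x=\sqrt\delta\,t$. The outer part is $O(\delta^{\beta/2})P(t)\Psi(y)$. In the inner part $P(t-x)/P(t)=1+O(\sqrt\delta)+o(1)$. Letting $\delta\to0$ proves Eq.~(\ref{chi}).

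\subsection*{2. The linear regime}

Suppose that $V_\infty=\infty$. Equations (\ref{total}) and (\ref{Zbound}) give
\begin{equation}\label{small}
\Pi-\Pi_L=o_p\big(P(t)V_n\big).
\end{equation}
We must show that $\Pi_L$ is not itself much smaller than $P(t)V_n$. To this end we turn it into a sum of independent terms by means of order statistics, a device familiar from Ref.~\cite{lepage}.

Let $U_{(1)}<\dots<U_{(n)}$ be an ordered uniform sample, independent of the stimulus, and put
\[
Y_n=\sum_{j=1}^n\sigma_j\tau_j\big(1/U_{(j)}-1\big)^\beta,\qquad
B_n^2=\sum_{j=1}^n\tau_j^2\,U_{(j)}^{-2\beta}.
\]
The $U_{(j)}$ can be written as ratios of partial sums of exponential variables. By the strong law of large numbers, for each small $\delta>0$ there is a $j_0$ with the following property. For large $t$, with probability at least $1-\delta$, we have $x_n\ge t$, and the four numbers $y$, $1+y$, $j\langle\tau_P\rangle$ and $tU_{(j)}$ agree within a relative error $\delta$ for all $j_0\le j\le n$ and $y\in I_j$. On this event Eq.~(\ref{chi}) gives
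\[
\int_{I_j\cap[0,t]}\chi_t=P(t)\,\tau_j\Big[t^{-\beta}\big(1/U_{(j)}-1\big)^\beta+O(\delta^\beta j^{-\beta})\Big].
\]
Multiplied by the signs and summed, the errors have conditional variance at most $C\delta^{2\beta}P(t)^2V_n^2$. The terms with $j<j_0$ are $O_p(P(t))$. Since $\delta$ is arbitrary,
\begin{equation}\label{PiY}
\Pi_L=-\epsilon P(t)t^{-\beta}Y_n+o_p\big(P(t)V_n\big),\qquad t^\beta V_n=O_p(B_n).
\end{equation}
The pairs $(\sigma_j,\tau_j)$ are exchangeable, so the law of $(Y_n,B_n)$ does not change if the uniform variables are left unordered. Then $Y_n=\sum_j\tau_jW_j$. By Eqs.~(\ref{small}) and (\ref{PiY}), both the limit $\Pi/\Pi_L\to1$ and Eq.~(\ref{iid}) follow once we show that
\begin{equation}\label{anti}
B_n/|Y_n|=O_p(1).
\end{equation}

We prove this for fixed positive numbers $\tau_j$, with bounds that depend neither on them nor on $n$. Put $\kappa(c)=\langle\min(c^2U^{-2\beta},1)\rangle$. For $0<c\le1$ it is of order $c^2$, $c^2\ln(e/c)$ or $c^{1/\beta}$, according as $\beta$ is below, at or above $1/2$. In all three cases
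\begin{equation}\label{kappa}
\kappa(rc)\le Cr\,\kappa(c)\qquad(0<r,c\le1).
\end{equation}
The ratio in Eq.~(\ref{anti}) is scale invariant, so we may assume that $\sum_j\kappa(\tau_j)=1$ and that all $\tau_j\le1$. For $0<r\le1$,
\begin{equation}\label{upper}
{\rm Prob}(B_n\ge1/r)\le\langle\min(r^2B_n^2,1)\rangle\le\sum_j\kappa(r\tau_j)\le Cr .
\end{equation}

Since ${\rm Prob}(|W|>z)=1/(1+z^{1/\beta})$, the variable $W$ has a bounded density. If some $\tau_j\ge r$, this gives ${\rm Prob}(|Y_n|\le r^2)\le Cr$. If all $\tau_j<r$, we use Esseen's concentration inequality \cite{esseen}. For independent symmetric variables $X_j$ it implies, with an absolute constant,
\[
{\rm Prob}\Big(\Big|\sum_jX_j\Big|\le r\Big)\le C\Big[\sum_j\langle\min(X_j^2/r^2,1)\rangle\Big]^{-1/2}.
\]
Restricting to $U\le1/2$ shows that $\langle\min(c^2W^2,1)\rangle\ge\kappa(c)/2$, and Eq.~(\ref{kappa}) gives $\sum_j\kappa(\tau_j/r)\ge1/(Cr)$. In either case ${\rm Prob}(|Y_n|\le r^2)\le C\sqrt r$. Together with Eq.~(\ref{upper}), this proves Eq.~(\ref{anti}) and part (a).

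\subsection*{3. The nonlinear regime}

Suppose that $V_\infty<\infty$. Almost surely $\Omega(\ell)=O(\ell^\beta)$, uniformly in $t$. Hence condition (\ref{dini}) holds, and $\Theta(\ell)$ decays as a power of $\ell$. By Eq.~(\ref{scale}) the series $\sum_\ell e_\ell/P(t)$ converges uniformly in $t$. Each of its terms has a limit, by the strong renewal theorem. So $(\Pi-\Pi_L)/P(t)$ converges almost surely.

By Eq.~(\ref{chi}) and dominated convergence of the variance over the signs,
\[
\frac{\Pi_L}{P(t)}\to G_L=-\epsilon\sum_{j\ge0}\sigma_j\int_{I_j}\Psi
\]
in probability. Thus $\Pi/P(t)$ also has a limit $G$ in probability.

Assume, for a contradiction, that $G=G_L$ almost surely. By stationarity the same equality holds when the observation is delayed by any rational $s>0$. Given the past, the stimulus has positive probability of keeping its current value during the delay, since this requires only finitely many coins to agree. On that event the increments of $G$ and $G_L$ are functions of $s$ and of the past alone. We call them $g(s)$ and $g_L(s)$, and the formulas below show that they are continuous. It follows that $g=g_L$ on $[0,\infty)$ for almost every past.

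Fix such a past. By symmetry we may take the current value to be $+1$. Put $c_\pm=1\pm\epsilon$ and $\Psi_\pm(s)=\Psi(c_\pm s)$. Subtract Eq.~(\ref{state}) at lag $0$ from the same expression at lag $-s$, divide by $P(t)$, and apply the strong renewal theorem. With $\nu(s)=\rho(-s)$, the two states give
\begin{equation}\label{pm}
\pm g(s)=\int_0^s\Psi_\pm(s-s')\,\nu(s')\,ds'-Q_\pm(s),\qquad
Q_\pm(s)=\int_0^{c_\pm s}\!dz\int_0^\infty\psi\big(A_\pm(x)+z\big)\rho(x)\,dx .
\end{equation}
Since $A_\pm(x)\sim x$ and $\int_0^x\rho\sim x$, integration by parts shows that the inner integral is asymptotic to $\Psi(z)$ as $z\to\infty$. Hence $Q_\pm(s)\sim(c_\pm s)^{1-\beta}/(1-\beta)$. Adding the two equations (\ref{pm}) gives $\int_0^s\nu=O(s)$, so all the Laplace transforms exist. As $u\to0$,
\[
\hat\Psi_\pm\sim\Gamma(1-\beta)\,c_\pm^{-\beta}u^{\beta-1},\qquad
\hat Q_\pm\sim\Gamma(1-\beta)\,c_\pm^{1-\beta}u^{\beta-2}.
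\]
Eliminating $\hat\nu$ from Eq.~(\ref{pm}), we obtain
\begin{equation}\label{ghat}
\hat g(u)=\frac{\hat Q_-/\hat\Psi_--\hat Q_+/\hat\Psi_+}{1/\hat\Psi_++1/\hat\Psi_-}
\sim-\frac{2\epsilon\,\Gamma(1-\beta)}{(1+\epsilon)^\beta+(1-\epsilon)^\beta}\,u^{\beta-2}.
\end{equation}

The increment of the linear response is
\[
g_L(s)=-\epsilon\int_0^s\Big[\Psi(z)+\int_0^\infty\psi'(x+z)\Phi(x)\,dx\Big]dz .
\]
Because $\Phi(x)=o(x)$, the inner integral is $o(z^{-\beta})$. Therefore $\hat g_L(u)\sim-\epsilon\,\Gamma(1-\beta)u^{\beta-2}$.

By strict concavity, $(1+\epsilon)^\beta+(1-\epsilon)^\beta<2$ for every $0<\epsilon<1$. Equation (\ref{ghat}) then contradicts $g=g_L$, which proves part (b). Finally, the limit $\Pi/\Pi_L\to1$ would force $G=G_L$ almost surely, so condition (\ref{criterion}) is also necessary. This completes the proof of Theorem 2.

\end{document}
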